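\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\PP}{\mathbb P}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wild}{wild}
\DeclareMathOperator{\tame}{tame}

\title[Smoothing in every residue characteristic]{Limit linear series of rank one:\\ smoothing in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every combinatorial limit linear series of rank one on a metric graph is smoothable in every residue characteristic, and that the genera of the vertices can be prescribed. Our sufficient condition on the genera differs from the wild Riemann--Hurwitz inequality by an amount bounded in terms of the valence alone. Under a coprimality hypothesis we characterize smoothability by local conditions, and we show that without this hypothesis it depends on the edge lengths.
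\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview}

Amini and Gierczak classify the combinatorial limit linear series of rank one on a metric graph: they are the pullbacks of the $\g^1_1$ of a metric tree by finite harmonic morphisms~\cite[Theorem~1.5]{AG}. They deduce that each of them is the tropicalization of a pencil on some curve over some valued field~\cite[Theorem~1.6]{AG}. The deduction uses the lifting theorems of Amini, Baker, Brugall\'e and Rabinoff~\cite{ABBR1,ABBR2}, which concern tame ramification, and the field is taken of residue characteristic zero. The parallel theorem of Jensen and Payne~\cite{JP} has the same restriction. Neither statement controls the genus of the curve.

The aim of this paper is to prove the smoothing theorem with both the field and the genera given in advance. In residue characteristic $p$, edges whose expansion factor is divisible by $p$ are wildly ramified, maps between residue curves can be inseparable, and Riemann's existence theorem is no longer available to produce these maps. In the rest of this introduction, we describe the setting and the results.

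\subsection{The smoothing problem}

Throughout, $K$ is a complete algebraically closed field with a non-trivial non-Archimedean valuation. We denote its valuation ring by $R$, its value group by $\Lambda\subseteq\mathbb R$, and its residue field by $\kappa$. The characteristic $p\geq0$ of $\kappa$ is arbitrary, and so is that of $K$.

Let $(D,M)$ be a $\g^1_d$ on a metric graph $\Gamma$, in the sense of~\cite{AG}. We assume that it is $\Lambda$-rational: $\Gamma$ and $D$ are $\Lambda$-rational and $M$ is generated by elements of $\Rat_\Lambda(\Gamma)$. This is automatic if $\Lambda=\mathbb R$. A \emph{genus function} is a map $\gamma\colon\Gamma\to\mathbb Z_{\geq0}$ supported on finitely many $\Lambda$-rational points.

A \emph{smoothing of $(D,M)$ over $K$} consists of a smooth proper curve $X$ over $K$ with skeleton $\Gamma$, a divisor $\mathbf D$ on $X$ which retracts to $D$, and a two-dimensional subspace $H\subseteq H^0(X,\mathcal O(\mathbf D))$ with $\trop(H)=M\cap\Rat_\Lambda(\Gamma)$. Its genus function records the genera of the residue curves of $X$.

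\begin{thm}[Smoothing over every field]\label{thm:all}
Every $\Lambda$-rational $\g^1_d$ admits a smoothing over $K$.
\end{thm}

\subsection{Prescribing the genera}

For a tangent direction $\nu$ at a point $x$, let $s_0^\nu<s_1^\nu$ be the two slopes of $M$ along $\nu$. The slope structure partitions the directions at $x$~\cite[Section~8]{AG}, and we call the blocks \emph{classes}. Set
\[
w_\nu=s_1^\nu-s_0^\nu,\qquad \delta_x=D(x)-\sum_\nu s_0^\nu,\qquad
W(x)=2\delta_x+2\gamma(x)-2-\sum_\nu(w_\nu-1).
\]
We call $w_\nu$ the \emph{weight} of $\nu$. The divisor $W$ is the Weierstrass divisor of the series, whose effectivity is necessary for smoothing when $p=0$; see~\cite[Section~10.2]{AG} and~\cite{ABBR2}. Let $\wild(x)$ be the number of directions at $x$ of weight divisible by $p$, and $\tame(x)$ the number of other directions of weight at least two. For $p=0$, every positive integer counts as prime to $p$.

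A point $x$ is \emph{essential} if it has at least three classes and $\delta_x\geq2$. There are finitely many essential points. We only consider genus functions which vanish wherever $\delta_x=1$, as that of a smoothing always does (Proposition~\ref{prop:necessary}).

\begin{thm}[Smoothing with prescribed genera]\label{thm:genus}
Suppose that at each essential point $x$ one of the following holds:
\begin{enumerate}
\item[(a)] $\gamma(x)\geq3$ and $W(x)\geq\wild(x)+\tame(x)+8$;
\item[(b)] $p\neq2$ and $W(x)\geq\wild(x)+3\delta_x$.
\end{enumerate}
Then $(D,M)$ admits a smoothing over $K$ with genus function $\gamma$.

Conversely, if such a smoothing exists, then $W(x)\geq\wild(x)$ at every point $x$ which has a weight prime to $p$.
\end{thm}

Condition (a) does not depend on $p$, so one genus function works for all fields. Consider an essential point with a weight prime to $p$. If $\tame(x)=0$, the theorem determines the least possible value of $\gamma(x)$ to within $4$. If $x$ is trivalent, it does so to within $6$, whatever the degree and the characteristic. Nothing is required at the non-essential points. In particular, a series without essential points is smoothable on a Mumford curve over every $K$.

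\subsection{A local-global principle}

A \emph{residual cover at $x$} is a finite morphism $C\to\PP^1$ of degree at most $\delta_x$, where $C$ is a smooth proper connected curve of genus $\gamma(x)$ over $\kappa$, together with distinct points $p_\nu\in C$ indexed by the directions at $x$. We require that $p_\nu$ have ramification index $w_\nu$, and that two of these points lie in the same fiber exactly when their directions lie in the same class.

\begin{thm}[Local-global principle]\label{thm:local}
Suppose that every essential point has a weight prime to $p$. Then $(D,M)$ admits a smoothing over $K$ with genus function $\gamma$ if, and only if, there is a residual cover at every essential point.
\end{thm}

The hypothesis cannot be dropped. In Example~\ref{ex:lengths} all the residual covers exist, but smoothability depends on the edge lengths. The same example shows that $W$ need not be effective for a smoothable series when $p>0$.

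\subsection{Method and related work}

In Section~\ref{sec:lifting} we lift configurations of covers of the projective line, allowing wild ramification at the nodes and certain inseparable components. We use this twice: over $\kappa((s))$ to construct residual covers of small genus (Section~\ref{sec:covers}), and over $K$ to assemble them (Section~\ref{sec:proofs}).

Liu~\cite{Liu} lifts generically \'etale morphisms of semistable curves without assuming tameness, and the separable case of Theorem~\ref{thm:lifting} should be regarded as a version of his result with prescribed edge lengths. Brezner and Temkin~\cite{BT} lift minimally wild covers equipped with a different function in the sense of~\cite{CTT}. Here any power of $p$ is allowed and no different function is given. Instead we solve for the gluing parameters of the nodes, a step reminiscent of correspondence theorems such as~\cite{NS}.

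Building covers in characteristic $p$ by smoothing reducible ones is a standard technique~\cite{HS,Oss}. For $p=0$, the existence of residual covers is a form of the Hurwitz existence problem, on which see~\cite{EKS} and the recent solution in prime degree~\cite{SWZ}. Our results are of interest mainly for $0<p\leq d$.

\subsection*{Further notation}

A \emph{cover} is a finite morphism $Y\to\PP^1$ from a smooth proper curve, which may be disconnected. It is \emph{separable} if it is so on every component. We write $\chi(Y)$ for the sum of the numbers $2-2g$ over the components of $Y$, and $\Delta(Y)=2\deg(Y)-\chi(Y)$. The retraction to a skeleton is denoted by $\tau$.

\section{Residual covers}\label{sec:residual}

In this section we recall the classification in the form we need and prove the necessary conditions.

\subsection{The map to a tree}\label{subsec:tree}

Every element of $\Rat_\Lambda(\Gamma)$ is the tropicalization of a rational function on any curve with skeleton $\Gamma$~\cite[Theorem~1.1]{BR}. Our statements are therefore invariant under $\Lambda$-rational linear equivalence, and we may assume that $(D,M)$ is effective and reduced at a $\Lambda$-rational point $x_0$. By~\cite[Theorem~8.6]{AG}, there is then a finite surjective morphism $\varphi\colon\Gamma\to T$ to a metric tree such that
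\[
M=\varphi^*\Rat((t_0)),\qquad t_0=\varphi(x_0).
\]
The weights are the expansion factors of $\varphi$, and the classes at $x$ are the non-empty fibers of $\varphi$ on tangent directions. We have $s_0^\nu=-w_\nu$ if the image of $\nu$ points toward $t_0$, and $s_0^\nu=0$ otherwise. If $N_x$ is the total weight of the directions of the first kind, then
\begin{equation}\label{eq:D}
D(x)=\delta_x-N_x.
\end{equation}
For each class, some $F\in M$ has slope $s_1^\nu$ on that class and $s_0^\nu$ on the other directions at $x$. Since $D(x)+\ord_x(F)\geq0$, the total weight of every class is at most $\delta_x$.

Normalize $\Lambda$-rational generators $F_j$ of $M$ by $F_j(x_0)=0$. The distance from $t_0$ to $\varphi(x)$ is $\max_jF_j(x)$, and the distance from $t_0$ to a leaf or a branch point of $T$ is the maximum of some $\min(F_j,F_k)$. We can therefore choose $\Lambda$-rational models of $\Gamma$ and $T$ in which $\varphi$ maps edges onto edges, and whose vertices include $x_0$ and the supports of $D$ and $\gamma$.

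\subsection{Necessary conditions}

\begin{prop}\label{prop:necessary}
A smoothing with genus function $\gamma$ gives a residual cover at every $\Lambda$-rational point $x$. In particular, $\gamma(x)=0$ if $\delta_x=1$, and $W(x)\geq\wild(x)$ if $x$ has a weight prime to $p$.
\end{prop}

\begin{proof}
By~\cite[Section~9]{AG}, the reduction of $H$ at $x$ is a two-dimensional space of functions on the residue curve $C$. Its vanishing orders at $p_\nu$ are $s_0^\nu$ and $s_1^\nu$, and its flags at these points induce the classes. The pole order of its elements at any other point of $C$ is bounded by the degree of $\mathbf D$ on the corresponding residue disk. These degrees add up to $D(x)$, so the associated map to $\PP^1$ has degree at most $\delta_x$ and is a residual cover.

If $\delta_x=1$, the map is an isomorphism. If a weight is prime to $p$, the map is separable. Its different at $p_\nu$ is then at least $w_\nu-1$, and at least $w_\nu$ when $p\mid w_\nu$. The Riemann--Hurwitz formula gives the inequality.
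\end{proof}

At the remaining points of $\Gamma$ we have $W(x)=0$ and two equal weights, so the last assertion holds there as well.

\section{Lifting configurations of covers}\label{sec:lifting}

\subsection{Statement}

Graphs in this section may have legs, which we count among the half-edges. The two halves of an edge are written $\nu$ and $\bar\nu$.

\begin{defi}
A \emph{configuration} consists of the following data:
\begin{itemize}
\item a finite graph $G$, a finite tree $T$, and a morphism $\varphi\colon G\to T$ sending edges to edges and legs to legs;
\item for each vertex $t$ of $T$, a projective line $\PP^1_t$ over $\kappa$ with distinct points $a_\eta$ indexed by the half-edges at $t$;
\item for each vertex $v$ of $G$, a connected cover $f_v\colon C_v\to\PP^1_{\varphi(v)}$ with distinct points $p_\nu$ indexed by the half-edges at $v$, such that $f_v(p_\nu)=a_{\varphi(\nu)}$.
\end{itemize}
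We write $w_\nu$ for the ramification index at $p_\nu$, and require that the two halves of an edge $e$ have the same index $w_e$. The cover $f_v$ is \emph{unobstructed} if it is separable, or if $C_v$ has genus zero and $\sum_\nu w_\nu\leq2\deg f_v$.
\end{defi}

Choose any lifts $\tilde a_\eta\in\PP^1_t(R)$ of the points $a_\eta$, and coordinates $z_\eta$ on $\PP^1_{t,R}$ vanishing at them. For each edge $\{\eta,\bar\eta\}$ of $T$, choose $\Pi_\eta=\Pi_{\bar\eta}\in K$ with $0<|\Pi_\eta|<1$. The relations $z_\eta z_{\bar\eta}=\Pi_\eta$ identify the generic fibers of all the lines with a single $\PP^1_K$. Its analytification contains $T$, with edge lengths $\val(\Pi_\eta)$.

\begin{thm}[Lifting theorem]\label{thm:lifting}
If every $f_v$ is unobstructed, there is a cover $f\colon X\to\PP^1_K$ with the following properties.
\begin{enumerate}
\item The graph $G$, with edge lengths $\val(\Pi_{\varphi(\nu)})/w_\nu$ and residue curves $C_v$, is a skeleton of $X$. The map $f$ restricts to $\varphi$ and induces the maps $f_v$.
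\item For each leg $\nu$, there is a point of $X$ which reduces to $p_\nu$, maps to $\tilde a_{\varphi(\nu)}$, and has ramification index $w_\nu$.
\item Let $t_0$ be a vertex of $T$, and let $b\in\PP^1(K)$ reduce to an unmarked point of $\PP^1_{t_0}$. Then $\tau_*f^*(b)=\sum_v(\deg f_v-N_v)(v)$, where $N_v$ is the sum of the $w_\nu$ over the half-edges at $v$ whose image points toward $t_0$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:lifting}}

The idea is to leave the gluing parameters of the nodes as variables, and to ask at first that the maps match along each edge only up to a constant factor. This weaker problem is unobstructed. We then choose the parameters so that all the factors are equal to one.

After adding legs, we may assume that each $C_v$ has a marked point. Write $z_\nu$ for $z_{\varphi(\nu)}$. For an edge $e=\{\nu,\bar\nu\}$, choose $\pi_e\in R$ with $\pi_e^{w_e}=\Pi_{\varphi(\nu)}$. Let $A=R\langle q_e^{\pm1}\rangle$ be the completed ring of Laurent polynomials, with one variable for each edge of $G$. Set
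\[
B_\nu=B_{\bar\nu}=A[[u_\nu,u_{\bar\nu}]]/(u_\nu u_{\bar\nu}-\pi_eq_e)
\]
for an edge, and $B_\nu=A[[u_\nu]]$ for a leg. Let $\varpi\in R$, with $0<|\varpi|<1$, divide all the $\pi_e$, and put $A_n=A/\varpi^n$. Substituting the nilpotent element $\pi_eq_e/u_\nu$ for $u_{\bar\nu}$ defines a homomorphism $B_\nu/\varpi^n\to A_n((u_\nu))$.

An \emph{approximation of order $n$} consists of smooth proper curves $C_{v,n}$ over $A_n$ with disjoint sections $p_\nu$, equations $u_\nu$ of these sections on affine neighborhoods $U_\nu$, morphisms
\[
f_{v,n}\colon C_{v,n}^\circ=C_{v,n}\smallsetminus\{p_\nu\}_\nu\longrightarrow\PP^1_{\varphi(v),R},
\]
and units $\epsilon_\nu\in B_\nu/\varpi^n$, such that
\begin{enumerate}
\item[(i)] the expansion of $z_\nu\circ f_{v,n}$ in $A_n((u_\nu))$ is $u_\nu^{w_\nu}\epsilon_\nu$;
\item[(ii)] $\epsilon_\nu\epsilon_{\bar\nu}\in A_n$ for every edge.
\end{enumerate}

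\subsubsection*{The first approximation}
The field $\kappa$ is the direct limit of the rings $R/\varpi$ as $|\varpi|\to1$. For $|\varpi|$ close to one, the marked covers $f_v$ therefore lift to $R/\varpi$, with $z_\nu\circ f_v=u_\nu^{w_\nu}\beta_\nu$ for a unit $\beta_\nu$ on an affine neighborhood $U_\nu$ of $p_\nu$ which avoids the other marked points. Fix such a $\varpi$, extend scalars to $A_1$, and expand $\beta_\nu$ as a power series. Put $\epsilon_\nu=\beta_\nu$ for a leg, and
\[
\epsilon_\nu=\beta_\nu(u_\nu)\,\beta_{\bar\nu}(0)/\beta_{\bar\nu}(u_{\bar\nu})
\]
for an edge. Condition (i) holds because $u_{\bar\nu}$ maps to zero in $A_1((u_\nu))$. The product in (ii) is the unit $c_e=\beta_\nu(0)\beta_{\bar\nu}(0)$ of $R/\varpi$.

The map $f_{v,1}$ is defined on the whole curve. Its differential sends $T_{C_{v,1}}(-\sum p_\nu)$ into $\mathcal L_v=f_{v,1}^*T_{\PP^1}(-\sum w_\nu p_\nu)$. We claim that
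\begin{equation}\label{eq:onto}
H^1\bigl(C_{v,1},T_{C_{v,1}}(-\textstyle\sum p_\nu)\bigr)\longrightarrow H^1(C_{v,1},\mathcal L_v)
\end{equation}
is surjective. Consider first the corresponding map over $\kappa$. If $f_v$ is separable, the cokernel of the differential has finite support. Otherwise $\mathcal L_v$ has non-negative degree on a rational curve, so its $H^1$ vanishes. In both cases the map is surjective. Since $H^1$ is finitely generated and commutes with base change, Nakayama's lemma gives the claim over $R/\varpi$, and hence over $A_1$.

\subsubsection*{From order $n$ to order $n+1$}
Lift the pointed curves and the $u_\nu$ arbitrarily. Lift the $f_{v,n}$, which is possible since $C_{v,n}^\circ$ is affine. Lift the units so that (ii) holds, by lifting $\epsilon_\nu$ and the product $\epsilon_\nu\epsilon_{\bar\nu}$. Then
\[
z_\nu\circ f_{v,n+1}-u_\nu^{w_\nu}\epsilon_\nu=\varpi^nr_\nu,\qquad r_\nu\in A_1((u_\nu)).
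\]
The $r_\nu$ define a class in
\[
H^1(C_{v,1},\mathcal L_v)=\operatorname{coker}\Bigl(H^0(C_{v,1}^\circ,\mathcal L_v)\longrightarrow\bigoplus_\nu A_1((u_\nu))/u_\nu^{w_\nu}A_1[[u_\nu]]\Bigr).
\]
Regluing $U_\nu$ to $C^\circ_{v,n+1}$ by $1+\varpi^n\xi_\nu$, for a vector field $\xi_\nu$ on $U_\nu\smallsetminus p_\nu$, adds $\xi_\nu(z_\nu\circ f_{v,1})$ to $r_\nu$. By the surjectivity of~\eqref{eq:onto}, we can make the class vanish in this way. After changing the lift $f_{v,n+1}$ by a section of $\mathcal L_v$ on $C_{v,1}^\circ$, we get $r_\nu=u_\nu^{w_\nu}\beta_\nu\alpha_\nu$ with $\alpha_\nu\in A_1[[u_\nu]]$.

Now multiply $\epsilon_\nu$ by $1+\varpi^n\alpha_\nu$, which establishes (i) at $\nu$. If $\nu$ belongs to an edge, also multiply $\epsilon_{\bar\nu}$ by $1-\varpi^n(\alpha_\nu-\alpha_\nu(0))$, which preserves (ii). The second factor maps to $1$ in $A_{n+1}((u_{\bar\nu}))$, where $u_\nu$ is divisible by $\varpi$, so it does not affect (i) at $\bar\nu$. Doing this for every $\nu$ gives an approximation of order $n+1$.

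\subsubsection*{The gluing parameters}
Pass to the limit in $n$. The units $\theta_e=q_e^{w_e}\epsilon_\nu\epsilon_{\bar\nu}$ of $A$ satisfy $\theta_e\equiv c_eq_e^{w_e}\pmod\varpi$. The endomorphism $q_e\mapsto\theta_e$ makes $A$ a free module over itself, with basis the monomials $\prod q_e^{i_e}$, $0\leq i_e<w_e$. Indeed this holds modulo $\varpi$, and $A$ is complete and torsion-free. Thus $A/(\theta_e-1)_e$ is a non-zero finite free $R$-algebra. As $K$ is algebraically closed, it has an $R$-algebra homomorphism to $R$. Note that this step does not require $w_e$ to be prime to $p$.

Specializing, we obtain smooth formal curves over $R$, units $q_e\in R$, and maps, still denoted by $f_v$, which satisfy (i) and
\begin{equation}\label{eq:match}
(u_\nu^{w_e}\epsilon_\nu)(u_{\bar\nu}^{w_e}\epsilon_{\bar\nu})=\pi_e^{w_e}\theta_e=\Pi_{\varphi(\nu)}.
\end{equation}

\subsubsection*{The cover}
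In the generic fiber of the curve at $v$, the function $u_\nu$ identifies the residue disk of $p_\nu$ with the open unit disk. Remove the closed disk $|u_\nu|\leq|\pi_e|$ whenever $\nu$ belongs to an edge $e$. The map $f_v$ extends analytically to what remains. To see this, note that the principal part of $z_\nu\circ f_v$ is a power series over $R$ in $\pi_eq_e/u_\nu$, and is zero for a leg. It converges for $|u_\nu|>|\pi_e|$, and subtracting it leaves a function which is regular on $U_\nu$ modulo every power of $\varpi$.

Glue these pieces along the annuli $|\pi_e|<|u_\nu|<1$ by $u_\nu u_{\bar\nu}=\pi_eq_e$. The result is a smooth proper analytic curve with skeleton $G$, and by~\eqref{eq:match} the $f_v$ glue to a map to $\PP^1_K$. Both are algebraic by GAGA. Properties (1) and (2) follow from (i).

Finally, the point $b$ has no preimage in the annuli. The number of its preimages in any other residue disk at $v$ is the multiplicity of the corresponding point of $C_v$ in the fiber over the reduction of $b$. For $\varphi(v)\neq t_0$, that reduction is the marked point in the direction of $t_0$. This gives (3).\qed

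\subsection{Two consequences over the residue field}

We apply the theorem over the completed algebraic closure of $\kappa((s))$. The resulting marked cover is defined over a finitely generated $\kappa$-algebra. Specializing at a general $\kappa$-point preserves its numerical properties and its separability.

\begin{cor}[Gluing]\label{cor:glue}
A configuration of unobstructed covers gives a cover $Y$ over $\kappa$ with
\[
\deg Y=\sum_v\deg f_v-\sum_ew_e,\qquad \chi(Y)=\sum_v\chi(C_v)-2\,\#\{\text{edges of }G\}.
\]
It has distinct points of indices $w_\nu$, one for each leg $\nu$, and two of them lie in the same fiber exactly when the legs have the same image. The components of $Y$ correspond to those of $G$, and a component is separable if one of its covers $f_v$ is.
\end{cor}

\begin{proof}
The degree is given by (3), since $\sum_vN_v=\sum_ew_e$. An inseparable map induces inseparable maps on all residue curves. The rest follows from (1) and (2).
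\end{proof}

\begin{cor}[General position]\label{cor:general}
If an unobstructed marked cover exists for one choice of the points $a_\eta$, then one with the same degree, genus and indices exists for every choice in a dense open set.
\end{cor}

\begin{proof}
Use a configuration with one vertex and no edge, and choose the lifts $\tilde a_\eta$ algebraically independent over $\kappa$.
\end{proof}

\section{Covers of the line in arbitrary characteristic}\label{sec:covers}

In this section all covers are over $\kappa$. We prove the following existence theorem.

\begin{thm}\label{thm:covers}
Suppose that $\delta_x\geq2$ and that $x$ satisfies (a) or (b) of Theorem~\ref{thm:genus}. Then there is a separable residual cover at $x$ of degree $\delta_x$.
\end{thm}

\subsection{Elementary operations}

\begin{lemma}[Regrouping]\label{lem:regroup}
Let $Y$ be a separable cover. Divide the points of one fiber into groups, and choose for each group a partition of the sum of its indices. Then there is a separable cover of the same degree in which this fiber is given by the chosen partitions, and any given finite set of other fibers keep their indices. Each group of $k$ points lowers $\chi$ by $2(k-1)$ and joins the components that it meets.
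\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:glue} to a tree with one edge. Place $Y$ over one vertex. Over the other, place for each group a rational function whose pole orders are the indices of the group and whose zeros are given by the partition. These functions may be inseparable, but they are unobstructed.
\end{proof}

Using groups of one point, we can split indices without changing the genus or the degree. For a connected cover of degree at least two, grouping two points of a general fiber raises the genus by one. Joining a copy of the identity map in the same way raises the degree by one and keeps the genus.

\begin{lemma}\label{lem:total}
For every $e\geq1$ there are separable connected covers $Y_e'$ and $Y_e$ of degree $e$, totally ramified over two and three points respectively, with $g(Y_e')\leq1$ and $g(Y_e)\leq(e+3)/2$.
\end{lemma}

\begin{proof}
Suppose that $p\nmid e$. For $Y_e'$ take $u\mapsto u^e$. For $Y_e$ take the curve $y^e=z(z-1)$ over the $z$-line, merging its two points at infinity by Lemma~\ref{lem:regroup} if $e$ is even. The genus is $\lfloor e/2\rfloor$. If $p\mid e$, take the disjoint union of the cover of degree $e-1$ and the identity, and merge the two points in each special fiber. This raises the genus by one for $Y_e'$ and by two for $Y_e$.
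\end{proof}

For $a,b\geq1$, let $P_0$ be the polynomial of degree less than $a+b$ congruent to $0$ modulo $u^a$ and to $1$ modulo $(u-1)^b$. For general $c\in\kappa$, the polynomial
\[
P_{a,b}=P_0+c\,u^a(u-1)^b
\]
fixes $0,1,\infty$, with indices $a,b,a+b$. Marked at these three points, it is unobstructed. It is separable as soon as one of the three indices is prime to $p$.

\subsection{One marked point in each fiber}

Let $\mathbf N=(N_1,\dots,N_m)$ be a list of positive integers with sum $S$. We say that $\mathbf N$ \emph{attains} $(n,g)$ if a separable connected cover of degree $n$ and genus $g$ has points of indices $N_1,\dots,N_m$ in distinct fibers. We call $\mathbf N$ \emph{balanced} if $2\max N_i\leq S$, and \emph{good} if it attains every $(n,g)$ with
\begin{equation}\label{eq:good}
n\geq\max(2,N_1,\dots,N_m),\qquad g\geq3,\qquad 2(n+g)\geq S+9.
\end{equation}

\begin{lemma}\label{lem:triple}
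Every balanced triple is good.
\end{lemma}

\begin{proof}
Let $(n,g)$ satisfy~\eqref{eq:good}. Let $e$ be the least integer with $e\geq\max(0,S-2n)$ and $e\equiv S\pmod2$. The numbers $k_i=(S-2N_i-e)/2$ are non-negative integers, and $N_i=e+k_j+k_l$ whenever $\{i,j,l\}=\{1,2,3\}$.

Let $T$ be a star with three edges, corresponding to points $a_1,a_2,a_3$ of the central line, and with one leg at each leaf. Over the center place $Y_e$, totally ramified over the three points, if $e>0$. For each $k_i>0$, place there also the power map of degree $k_i$ totally ramified over $a_j$ and $a_l$. If $e=0$, replace one of these power maps by $Y'_{k_i}$. Over the $i$-th leaf place a rational function whose pole orders are the non-zero numbers among $e,k_j,k_l$, and which has a single zero, of order $N_i$, marked by a leg.

This configuration is connected, its covers are unobstructed, and at least one is separable. Corollary~\ref{cor:glue} gives a cover of degree $e+k_1+k_2+k_3=(S-e)/2\leq n$. Its genus is at most $2$ if $e=0$, and at most $g(Y_e)+3$ otherwise. For $e=1$ this is $3$. For $e\geq2$ we have $e=S-2n$, and the genus is at most $(S-2n+9)/2\leq g$. It remains to raise the degree and the genus.
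\end{proof}

\begin{lemma}\label{lem:subtract}
Let $a\leq b$ be two entries of $\mathbf N$, one of them prime to $p$. Let $\mathbf N'$ be obtained by replacing them with the single entry $a'=\max(1,b-a)$. If $\mathbf N'$ is balanced and good, then $\mathbf N$ is good.
\end{lemma}

\begin{proof}
Put $h=b-a'$. The sum $S'$ of $\mathbf N'$ is at most $S-2h$. There is a separable rational cover $Z$ of degree $b$ with points of indices $a$ and $b$ in two fibers, and a third fiber consisting of a point of index $a'$ and $h$ unramified points. Indeed, take $u^b$ if $a=b$, and otherwise take $P_{a,b-a}$ and split the remaining points over $1$.

Given $(n,g)$ as in~\eqref{eq:good}, set
\[
j=\min(h,g-3),\qquad g'=g-j,\qquad n'=n-h+j.
\]
Then $g'\geq3$ and $2(n'+g')\geq S'+9$. If $j=h$, then $n'=n$. Otherwise $g'=3$, so $2n'\geq S'+3$. Since $\mathbf N'$ is balanced, $(n',g')$ satisfies~\eqref{eq:good} for $\mathbf N'$ in both cases.

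Take a cover attaining $(n',g')$, and split the rest of the fiber of its point of index $a'$ into unramified points. There are $n'-a'=n-b+j\geq j$ of them. Glue this cover to $Z$ along the points of index $a'$ and $j$ pairs of unramified points. The result has degree $n'+b-a'-j=n$ and genus $g'+j=g$.
\end{proof}

\begin{prop}\label{prop:pure}
If $n\geq\max(2,N_1,\dots,N_m)$, $g\geq3$ and $2(n+g)\geq S+10$, then $\mathbf N$ attains $(n,g)$.
\end{prop}

\begin{proof}
Gluing the pole of $P_{a,b}$ to a point of index $a+b$ changes neither the degree nor the genus. We may therefore replace two entries by their sum whenever it is at most $n$, and assume that any two entries have sum greater than $n$. If $m\leq2$, start from $Y_n'$, split indices and raise the genus. If $m=3$, apply Lemma~\ref{lem:triple}.

Let $m\geq4$. Add an auxiliary entry $a=1$. It suffices to show that the enlarged list is good. We repeatedly remove one of the $N_i$ and replace $a$ by $\max(1,|a-N_i|)$, removing the multiples of $p$ first, until three of the $N_i$ remain. At every stage, either $a$ is prime to $p$ or all the remaining $N_i$ are. All these lists are balanced, because their entries are at most $n$ and any two of the $N_i$ have sum greater than $n$.

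Call the last three entries $N_1\leq N_2\leq N_3$. Since $|a-N_1|+|a-N_3|\geq N_3-N_1$, we have
\[
|a-N_1|\geq N_3-N_2\qquad\text{or}\qquad|a-N_3|\geq N_2-N_1.
\]
One more step, removing $N_1$ in the first case and $N_3$ in the second, leaves a balanced triple. It is good by Lemma~\ref{lem:triple}, and we go back through the steps with Lemma~\ref{lem:subtract}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:covers}}

Put $n=\delta_x$ and $g=\gamma(x)$. Recall that each class has total weight at most $n$.

\subsubsection*{Case \textup{(a)}}
For each class containing a weight at least two, let $N_i$ be the sum of these weights in the class. Then
\[
W(x)=2n+2g-2-S+\wild(x)+\tame(x),
\]
so (a) gives $2(n+g)\geq S+10$. Take the cover of Proposition~\ref{prop:pure}. Split each point of index $N_i$ according to the weights, and split the rest of its fiber into unramified points. There are enough of these for the directions of weight one. For the remaining classes, use general fibers.

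\subsubsection*{Case \textup{(b)}}
Number the classes from $1$ to $m$. For the $i$-th class, replace each weight $w$ divisible by $p$ with the two parts $w-1$ and $1$, and add parts equal to one to obtain a partition $\mu_i$ of $n$. Its parts are prime to $p$. Let $v_i=\sum_{w\in\mu_i}(w-1)$, and order the classes so that $v_1\leq\dots\leq v_m$. We have
\[
\sum_iv_i=\sum_\nu(w_\nu-1)-\wild(x).
\]

For $p\nmid2w$, the Chebyshev polynomial of degree $w$ is totally ramified at infinity. Its fibers over $\pm1$ contain $\lfloor(w-1)/2\rfloor$ and $\lceil(w-1)/2\rceil$ double points, and are otherwise unramified. Let $Z_i$ be the disjoint union of these polynomials for $w\in\mu_i$. With suitable signs, the numbers $b_i$ and $c_i$ of double points over $-1$ and $1$ are $\lfloor v_i/2\rfloor$ and $\lceil v_i/2\rceil$, in the order we wish. Within each run of equal odd values of $v_i$, start with $b_i<c_i$ and then alternate. This ensures that $c_i\leq b_{i+1}$ and $\sum_i(c_i-b_i)\geq0$.

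For $i<m$, split $b_{i+1}-c_i$ double points of $Z_{i+1}$ over $-1$, so that this fiber matches the fiber of $Z_i$ over $1$. Glue along all these pairs of fibers, over a tree which is a path. We obtain a separable cover $Z$ of degree $n$ with fibers $\mu_1,\dots,\mu_m$. By Corollary~\ref{cor:glue}, an edge of index $w$ lowers $\Delta$ by $2(w-1)$. Since $\Delta(Z_i)=v_i+b_i+c_i$,
\[
\Delta(Z)=\sum_i(v_i+b_i+c_i)-2\sum_{i<m}c_i\leq\sum_iv_i+2c_m\leq\sum_iv_i+n.
\]
Use Lemma~\ref{lem:regroup} to merge each pair $w-1,1$ back into $w$, and then at most $n-1$ times to connect the cover. Each operation raises $\Delta$ by two. The resulting connected cover has the required indices, and its genus $g'$ satisfies
\[
2n+2g'-2\leq\sum_\nu(w_\nu-1)+\wild(x)+3n-2.
\]
By (b), $g'\leq g$, and we conclude by raising the genus.\qed

\section{Proofs of the smoothing theorems}\label{sec:proofs}

\begin{prop}\label{prop:assemble}
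If there is a separable residual cover at every essential point, then $(D,M)$ admits a smoothing over $K$ with genus function $\gamma$.
\end{prop}

\begin{proof}
Take the models of Section~\ref{subsec:tree}. We first find an unobstructed residual cover at each non-essential vertex $x$. If $\delta_x=1$, take the identity. Otherwise there are at most two classes. If $\gamma(x)=0$, take a rational function of degree $\delta_x$ having the weights of one class among the orders of its zeros, and those of the other among the orders of its poles. It is unobstructed since $\sum_\nu w_\nu\leq2\delta_x$. If $\gamma(x)\geq1$, start from $Y'_{\delta_x}$, split the two totally ramified points and raise the genus.

By Corollary~\ref{cor:general}, the residual covers at the vertices over a given vertex of $T$ can be chosen with the same marked points on the target. They then form a configuration. Apply Theorem~\ref{thm:lifting}, with $\val(\Pi_\eta)$ equal to the edge lengths of $T$. We get $f\colon X\to\PP^1_K$, where $X$ has skeleton $\Gamma$ and genus function $\gamma$.

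Choose a coordinate $z$ on $\PP^1_K$ whose pole reduces to an unmarked point of $\PP^1_{t_0}$. By Theorem~\ref{thm:lifting}(3) and~\eqref{eq:D},
\[
D-\tau_*f^*(\infty)=\sum_x(\delta_x-\deg f_x)(x)\geq0.
\]
Lift this difference to an effective divisor $\mathbf B$ on $X$. Let $\mathbf D=f^*(\infty)+\mathbf B$, and let $H$ be spanned by $1$ and $z\circ f$. On $T$, the tropicalization of $z-a$ has divisor $(\tau(a))-(t_0)$, and every $\Lambda$-rational point of $T$ is of the form $\tau(a)$. Since $f$ restricts to $\varphi$, we get $\trop(H)=M\cap\Rat_\Lambda(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Combine Theorem~\ref{thm:covers} with Proposition~\ref{prop:assemble}. The converse is Proposition~\ref{prop:necessary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $\gamma$ large enough for (a) at the essential points, and zero elsewhere.
\end{proof}

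\begin{proof}[Proof of Theorem~\ref{thm:local}]
A connected cover with a ramification index prime to $p$ is separable. The theorem therefore follows from Propositions~\ref{prop:necessary} and~\ref{prop:assemble}.
\end{proof}

\section{Examples and discussions}

We give two examples which mark the limits of these results, and state what remains open.

\subsection{Edge lengths can obstruct smoothing}

\begin{example}\label{ex:lengths}
Let $p=2$ and $\gamma=0$. Let $\Gamma$ be the tree with a central vertex $x$, four edges $xy_i$ of lengths $\ell_i$, and two further edges of a common length at each $y_i$. Map it to a star with four branches, giving weight two to $xy_i$ and sending the two other edges at $y_i$, with weight one, onto a segment prolonging the image of $xy_i$. This harmonic morphism defines a $\g^1_2$. The only essential point is $x$, where $u\mapsto u^2$ is a residual cover. Note that $W(x)=-2$.

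A smoothing gives a separable map $\PP^1\to\PP^1$ of degree two. Its involution $\iota$ fixes $x$ and the $y_i$, and exchanges two directions at each $y_i$. So the $y_i$ lie on the boundary of the fixed locus of $\iota$ in $\PP^{1,\an}$, for the path metric.

If $K$ has characteristic zero, we may take $\iota(u)=-u$. The fixed locus is the tube of radius $\val(2)$ around the axis from $0$ to $\infty$. At least two of the edges $xy_i$ lead away from the axis, and they must have the same length. If $K$ has characteristic two, we may take $\iota(u)=u+1$, which fixes the disks of radius at least one. The radius decreases along at least three of the edges $xy_i$, and they must have the same length. Thus there is no smoothing when the $\ell_i$ are distinct.

On the other hand, if $K$ has characteristic two and the $\ell_i$ are equal, then $u\mapsto u^2+u$ gives a smoothing. Take for $x$ a disk of radius $\exp(\ell_1)$, for the $y_i$ the unit disks around points $a_i$ in four distinct residue classes of it, and for the other edges the directions of $a_i$ and $a_i+1$.
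\end{example}

\subsection{Positive genus is needed in condition (a)}

The following obstruction is of the kind studied by Osserman~\cite{Oss}.

\begin{example}
Let $p\geq3$. Map a tripod with center $x$ onto a tripod, with all three weights equal to $p-1$, and pull back the $\g^1_1$, taking $D=(2p-4)(x)$. For $\gamma=0$ we have $W(x)=p-4$, which is arbitrarily large, while $\wild(x)+\tame(x)=3$. A residual cover at $x$ can be normalized to fix $0,1,\infty$, with index $p-1$ at each. Its graph then meets that of $u\mapsto u^p$ with total multiplicity at least $3p-3$. The two graphs are distinct and their intersection number is at most $(2p-4)+p$, a contradiction. So there is no smoothing with $\gamma(x)=0$.
\end{example}

\subsection{The remaining gap}

Theorem~\ref{thm:genus} does not determine the least genus exactly, and we do not claim that the constants $3$ and $8$ are optimal. The inequality $W\geq\wild$ is not sufficient by itself, even for $p=0$: no cover of degree four is branched over exactly three points with profiles $(2,2)$, $(2,2)$, $(3,1)$~\cite{EKS}. We do not know whether the term $\tame(x)$ in (a) can be replaced by a constant.

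\begin{question}
Is there an absolute constant $c$ such that, in every characteristic, a separable residual cover exists at $x$ whenever $\delta_x\geq2$, $\gamma(x)\geq c$ and $W(x)\geq\wild(x)+c$?
\end{question}

\end{document}
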